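# Smooth Two-Player Stochastic Games in Continuous Time Without Markov Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that continuous-time stochastic games of fixed duration can lack Markov equilibria even with two players and regular data. The known counterexample, due to Levy, needs payoffs and jump rates that vary with time in a continuous but highly non-differentiable way. We give a two-player game with three states, constant jump rates and $C^\infty$ payoff rates that has no Markov equilibrium. We also give a two-player game with countably many states and bounded, time-independent data that has no Markov equilibrium for any duration. With three players, a single non-absorbing state suffices, and strategies that remember the past of the state do not help. All examples rest on one mechanism: equilibrium play can test exactly whether a continuation value is zero.

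**Keywords:** stochastic games, continuous time, Markov equilibrium, relay systems

## 1 Introduction

Continuous-time stochastic games model players who jointly control the payoff rates and jump rates of a Markov chain [14, 8, 11]. When the game has a fixed duration, the natural strategies are *Markov strategies*, which choose a mixed action from the current state and the remaining time. Optimal Markov strategies exist with one player [10] and in zero-sum games [14, 6]. In general finite games, there are approximate equilibria and equilibria with public correlation [8].

This paper concerns exact equilibria without correlation. The first claimed counterexample to their existence [8] was erroneous. Levy's corrected example [9] requires payoffs and jump rates whose dependence on time is continuous but very irregular. It leaves open whether regular data restore existence. A counterexample with regular data faces several obstacles: *i)* it cannot exploit a lack of derivatives, *ii)* with two players, no third party is available to pass information between their values, and *iii)* with time-independent data, the schedule of the construction must come from the play itself.

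We overcome these obstacles and obtain the games in Table 1. Two features of the construction account for its reach:

- A $2\times2$ game with constant data already makes one player's payoff a *discontinuous* function of the other player's continuation values. No irregularity is needed for this step.
- Time is used only to alternate between two regimes. The alternation can be driven by one smooth function, or by the values of auxiliary states.

All proofs are in Appendix A. They use only the Kolmogorov equations and elementary analysis.

**Table 1.** Games without a Markov equilibrium.

| Source | Players | States | Actions each | Dependence on time |
|---|---|---|---|---|
| Levy [9] | finitely many | finitely many | finitely many | continuous, irregular |
| Theorem 7 | 2 | 3 | 4 | $C^\infty$ payoffs, constant jump rates |
| Corollary 9 | 2 | 3 | 2 | $C^\infty$ |
| Theorem 10 | 3 | 2 | 2 | $C^\infty$ |
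| Theorem 12 | 2 | countably many | 4 | none |

## 2 Background

This section recalls the model [8, 9] and the differential conditions that its equilibria satisfy.

### 2.1 Games

A *game* has finitely many players with finite action sets, a finite or countable set of states, an initial state $s_0$, and a duration $T>0$. Throughout, **$t\in[0,T]$ is the time remaining**, so $t=0$ is the deadline.

In state $s$ under action profile $a$, player $i$ is paid at rate $r_i(t,s,a)$, and the state jumps to $s'\ne s$ at rate $q(t,s,s',a)\ge0$. These *data* are Borel in $t$. The payoff rates and total jump rates are uniformly bounded. There are no terminal payoffs. A state is *absorbing* if all jump rates out of it are zero.

### 2.2 Strategies and Equilibria

A *Markov strategy* $\sigma_i$ assigns a mixed action to each $(t,s)$, in a Borel way. Under a profile $\sigma$, the data are averaged over the product of the mixed actions. Let $u_i(t,s)$ be the expected total payoff of player $i$ from state $s$ when time $t$ remains. It is Lipschitz in $t$, vanishes at $t=0$, and solves the backward Kolmogorov equation almost everywhere (a.e.):

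$$\dot u_i(t,s)=G_i(t,s,\sigma(t,s)),\tag{1}$$

where

$$G_i(t,s,a)=r_i(t,s,a)+\sum_{s'\ne s}q(t,s,s',a)\big(u_i(t,s')-u_i(t,s)\big).$$

The profile $\sigma$ is a *Markov equilibrium* if no player $i$ can raise $u_i(T,s_0)$ by switching to another Markov strategy. We require this only at $s_0$. Our negative results therefore also exclude equilibria for all initial states and Markov perfect equilibria.

### 2.3 Local Conditions

Call a state *unavoidable* if, under every Markov profile, it is occupied with positive probability at each $t\in[0,T)$. Since jump rates are bounded, $s_0$ is unavoidable. So is every state entered from $s_0$ at a rate bounded below by a positive constant. The following dynamic programming principle is standard.

**Lemma 1 (Local equilibria).** *If $\sigma$ is a Markov equilibrium and $s$ is unavoidable, then $\sigma(t,s)$ is a Nash equilibrium of the one-shot game $G(t,s,\cdot)$ for almost every $t$.*

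A mixed action on $\{-1,+1\}$ is identified with its mean in $[-1,1]$. Put $\operatorname{Sgn}(x)=\{\operatorname{sgn}x\}$ for $x\neq0$, and $\operatorname{Sgn}(0)=[-1,1]$. If a player's action $a$ enters that player's one-shot payoff through the term $a\psi$, then the best replies are the $a\in\operatorname{Sgn}(\psi)$. They satisfy $a\psi=|\psi|$.

We often use that a Lipschitz function $f$ has $\dot f=0$ a.e. on $\{f=0\}$, and that $\frac{d}{dt}|f|=\operatorname{sgn}(f)\dot f$ a.e.

## 3 Non-Existence via Zero Tests

This section constructs a game whose payoffs alternate between two constant regimes. Later sections remove the discontinuities in time.

For $k\ge0$, let $J_k=[5^{-k-1},5^{-k}]$. It is a *test interval* if $k$ is odd and a *transfer interval* if $k$ is even.

For $\kappa\in[0,1]$, the game $\Gamma_\kappa$ has duration $1$, states $1,2,*$, and initial state $1$. State $*$ is absorbing and pays nothing. Player I chooses $a\in\{\pm1\}$ and player II chooses $b\in\{\pm1\}$. For $j\in\{1,2\}$, write $j'=3-j$. In both regimes, the jump rates are

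$$j\to j':\ \ 2+b,\qquad\qquad j\to *:\ \ 3+\kappa+a-b .\tag{2}$$

The payoff rates in state $j$ are

$$\begin{array}{lll}
\text{test:} & r^{+}_{\rm I}=ab-1,\qquad & r^{+}_{\rm II}=(-1)^j a,\\[2pt]
\text{transfer:}\quad & r^{-}_{\rm I}=b, & r^{-}_{\rm II}=ab .
\end{array}\tag{3}$$

Let $y_j$ and $z_j$ be the values of players I and II in state $j$, and let $a_j,b_j$ be their mixed actions there. For $v\in\mathbb R^2$, the jumps contribute the term

$$L_j(v)=(2+b_j)\,v_{j'}-(5+\kappa+a_j)\,v_j .$$

States $1$ and $2$ are unavoidable. By (1) and Lemma 1, a Markov equilibrium satisfies, a.e. on test intervals,

$$\begin{aligned}
\dot y_j&=a_jb_j-1+L_j(y), &\qquad a_j&\in\operatorname{Sgn}(b_j-y_j),\\
\dot z_j&=(-1)^ja_j+L_j(z), & b_j&\in\operatorname{Sgn}(z_{j'}),
\end{aligned}\tag{4}$$

and, a.e. on transfer intervals,

$$\begin{aligned}
\dot y_j&=b_j+L_j(y), &\qquad a_j&\in\operatorname{Sgn}(-y_j),\\
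\dot z_j&=a_jb_j+L_j(z), & b_j&\in\operatorname{Sgn}(a_j+z_{j'}).
\end{aligned}\tag{5}$$

Let $0<\delta\le\frac1{25}$. A *local solution* on $[0,\delta]$ consists of Lipschitz functions $y,z$ with $y(0)=z(0)=0$ and measurable functions $a_j,b_j$ into $[-1,1]$ that satisfy (4) and (5). We measure it by

$$\eta=\max(|y_1|,|y_2|),\qquad \rho=|z_1|+|z_2| .$$

The next three lemmas concern an arbitrary local solution.

**Lemma 2 (Bounds).** *For all $t\in[0,\delta]$, $\eta(t)\le2t$ and $|z_j(t)|\le t$.*

**Lemma 3 (Zero test).** *Let $[c,d]\subseteq(0,\delta]$ be a test interval with $\eta(c)=0$.*

1. *If $\rho(c)=0$, then $\rho(d)=0$ and $\eta(d)>0$.*
2. *If $\rho(c)>0$, then $\eta(d)=0$ and $0<\rho(d)\le e^{10(d-c)}\rho(c)$.*

During a test, $z$ circles the origin along a nearly closed diamond. Its speed does not tend to zero with the size of the diamond. As long as $z\ne0$, the players use equal pure actions and player I loses nothing. At $z=0$, they must mix independently, and player I loses at rate one.

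**Example 1.** In case 2 of Lemma 3, let $\rho(c)$ tend to zero. By (4), $a_j$ and $b_j=a_j$ both converge weakly to $0$, while $a_jb_j=1$ throughout. The limiting actions give player I the payoff rate $-1$, whereas every approximating play gives the rate $0$. Thus weak compactness of the strategy sets does not allow a passage to the limit in the payoffs.

The other regime converts the outcome of a test into the input of the next test.

**Lemma 4 (Transfer).** *Let $[c,d]\subseteq(0,\delta]$ be a transfer interval.*

1. *In every case, $\eta(d)=0$.*
2. *If $\eta(c)>0$ and $\rho(c)=0$, then $\rho(d)>0$.*
3. *If $\eta(c)=0$ and $\rho(c)>0$, then $0<\rho(d)\le e^{10(d-c)}\rho(c)$.*

Here each $|y_j|$ decreases at a uniform positive rate until it reaches zero. While it does so, $z_j$ receives a positive push.

A test followed by a transfer therefore makes $z$ nonzero if it was zero, and otherwise barely changes its size. Since the tests accumulate at $t=0$, none of them can be the one that makes $z$ nonzero.

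**Lemma 5 (No first test).** *There are no functions $\eta,\rho:(0,\delta]\to[0,\infty)$ that have the properties stated in Lemmas 3 and 4 and satisfy $\rho(t)\to0$ as $t\to0$.*

**Proposition 6 (No local solution).** *For every $\kappa\in[0,1]$ and $\delta\in(0,\frac1{25}]$, there is no local solution on $[0,\delta]$. In particular, $\Gamma_\kappa$ has no Markov equilibrium.*

## 4 Games With Smooth Data

This section replaces the discontinuous schedule of $\Gamma_0$ by smooth data in two ways.

### 4.1 Clock Actions

Give each player a second binary choice. Player I now chooses $(a,\alpha)\in\{\pm1\}^2$ and player II chooses $(b,\beta)\in\{\pm1\}^2$. Keep the jump rates (2), with $\kappa=0$. In states $1$ and $2$, use the payoff rates

$$r_{\rm I}=r_{\rm I}^{\beta}(a,b)+(\alpha-\beta)\,p(t),\qquad r_{\rm II}=r_{\rm II}^{\alpha}(a,b)+(\beta-\alpha)\,p(t).\tag{6}$$

The superscripts select a row of (3), and

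$$p(t)=e^{-1/t}\sin(\pi\log_5t),\qquad p(0)=0 .$$

**Theorem 7 (Smooth payoffs).** *The two-player, three-state game of duration $1$ with jump rates (2) and payoff rates (6) has no Markov equilibrium. Its jump rates are constant. Its payoff rates are $C^\infty$ on $[0,1]$ and real analytic on $(0,1]$.*

The regime of each player's payoff is chosen by the *opponent*. Hence a player's own clock action affects that player only through $p$. Both players follow the sign of $p$, and the terms containing $p$ then cancel exactly.

### 4.2 Time Changes

If jump rates may also depend on time, no extra actions are needed.

**Lemma 8 (Time change).** *Suppose a finite game of duration $1$ has data that are constant in the interior of each $J_k$. Then there is a game with the same players, states, absorbing states and actions, and with $C^\infty$ data, whose Markov equilibria correspond bijectively to those of the given game.*

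**Corollary 9 (Two actions).** *There is a two-player game with three states, two actions per player and $C^\infty$ data that has no Markov equilibrium.*

The two-player examples store their variables in two states. With three players, all variables fit into one state.

**Theorem 10 (Absorbing games).** *There is a three-player game with two actions per player, one non-absorbing state, one absorbing state and $C^\infty$ data that has no Markov equilibrium. It also has no Nash equilibrium when mixed actions may depend on the entire past of the state process.*

## 5 Games With Time-Independent Data

The function $p$ is the only time-dependent ingredient of Theorem 7, and only its sign matters. This section produces such a function from the values of auxiliary states. Write $s_+=\max(s,0)$, and put

$$\varphi(s)=s-1+e^{-s}\ \ (s\ge0),\qquad \varphi(s)=0\ \ (s\le0).$$

For $\tau\geq 0$, the function $v(t)=\varphi(t-\tau)$ is the unique solution of

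$$\dot v=(t-\tau-v)_+,\qquad v(0)=0 .\tag{7}$$

This is the value equation of a single player who may pay at rate $\tau$ for the chance of jumping to a state with payoff rate one.

**Lemma 11 (Clock).** *There are $\tau_m\in(0,1]$ and $c_m\ne0$, for $m\ge1$, with $\sum_m|c_m|\le\frac14$, such that*

$$p(t)=\sum_m c_m\,\varphi(t-\tau_m)$$

*is positive in the interior of every test interval and negative in the interior of every transfer interval.*

Define a game with actions $(a,\alpha)$ and $(b,\beta)$ as in Section 4.1. Its states are $1,2,*,\top^+,\top^-$, together with $m^+$ and $m^-$ for each $m\ge1$. The initial state is $1$.

- In states $1$ and $2$, the payoff rates are $r_{\rm I}^{\beta}(a,b)$ and $r_{\rm II}^{\alpha}(a,b)$. The jumps are those of (2) with $\kappa=0$, together with jumps to $m^\pm$ at rate $2|c_m|\pm\frac12c_m(\alpha-\beta)$.
- In state $m^+$, if $\alpha=+1$, then player I pays player II at rate $\tau_m$, and the state jumps to $\top^+$ at rate $1$. If $\alpha=-1$, there are no payments and no jumps.
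- State $\top^+$ is absorbing, and there player II pays player I at rate $1$.
- States $m^-$ and $\top^-$ are defined in the same way, with the players exchanged and with $\beta$ in place of $\alpha$.
- State $*$ is absorbing and pays nothing.

**Theorem 12 (Time-independent data).** *This two-player game has countably many states, four actions per player, and bounded, time-independent payoff rates and total jump rates. It has no Markov equilibrium for any duration $T>0$.*

The auxiliary states come in pairs with opposite values. Their net effect in states $1$ and $2$ is the clock term of (6), plus a constant rate of leaving these states. That rate is the parameter $\kappa$ of Section 3.

## 6 Related Work

**Continuous-Time Games.** The model goes back to Zachrisson [14]. Levy [8] characterized its Markov equilibria by differential inclusions, and Lemma 1 is the necessary direction of such a characterization. The closest earlier result is Levy's corrected counterexample [9]. We know of no earlier correct counterexample with differentiable or time-independent data. Two players is the least possible number [10], and the examples cannot be zero-sum [6]. Neyman [11] studies continuous-time games with discounted and long-run payoffs.

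Wei and Chen [13] state an existence theorem for two-player games with countably many states and a finite horizon. We have not checked its hypotheses against the game of Theorem 12. That game shows that any such theorem needs an assumption beyond bounded, time-independent data and finite action sets.

**Discrete-Time Games.** Discounted games with countably many states have stationary equilibria [3], in contrast with Theorem 12. With a continuum of states and absolutely continuous transitions, stationary equilibria can fail to exist [7]. Harris, Reny and Robson [5] obtained non-existence of subgame perfect equilibria in games with continuum action sets, and restored existence by public randomization. The loss of correlation in a limit, seen in Example 1, is familiar from their work.

**Relays and Paradoxes.** Planar relay systems that circle a point at non-vanishing speed are classical [4]. Using best replies to copy and compare signals is standard in the complexity theory of Nash equilibria [2]. The argument of Lemma 5 has the form of the paradoxes of Benardete [1] and Yablo [12], in which each member of a sequence without a first element acts exactly when no earlier member has acted. The contribution here is to realize such a paradox through the equilibrium conditions of a regular two-player game.

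## 7 Conclusion

This paper shows that neither smoothness nor a restriction to two players guarantees Markov equilibria in continuous-time stochastic games of fixed duration. With countably many states, time-independent data do not guarantee them either. The constructions need regime changes that accumulate at the deadline, supplied by a smooth non-analytic function or by infinitely many states. They do not address finite games whose data are time-independent or analytic on all of $[0,T]$.

## A Proofs

Statements about derivatives and actions in this appendix hold almost everywhere.

**Proof of Lemma 1.** Fix a player $i$, and let $u$ and $G$ be defined by $\sigma$. Let $\hat\sigma$ be obtained from $\sigma$ by letting player $i$ use, at each $(t,s)$, the first pure best reply to $\sigma_{-i}(t,s)$ in $G(t,s,\cdot)$. This is a Borel strategy.

Let $\pi(t,\cdot)$ be the law of the state under $\hat\sigma$ when time $t$ remains, so that $\pi(T,\cdot)$ is concentrated at $s_0$. The forward Kolmogorov equation for $\pi$ and equation (1) give

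$$\frac d{dt}\sum_s\pi(t,s)u_i(t,s)=\sum_s\pi(t,s)\big[G_i(t,s,\sigma)-G_i(t,s,\hat\sigma)+r_i(t,s,\hat\sigma)\big].$$

All sums converge absolutely and boundedly, since the data and $u_i$ are bounded. Integrating over $[0,T]$ shows that the gain of player $i$ from the deviation is

$$\int_0^T\sum_s\pi(t,s)\big[G_i(t,s,\hat\sigma)-G_i(t,s,\sigma)\big]\,dt .$$

Every bracket is nonnegative, and in equilibrium the gain is not positive. Hence the bracket vanishes for almost every $t$ with $\pi(t,s)>0$. For an unavoidable $s$, this means almost every $t$. ∎

**Proof of Lemma 2.** Note that

$$1\le 2+b_j\le3,\qquad 4\le5+\kappa+a_j\le7 .\tag{8}$$

Hence $\operatorname{sgn}(v_j)L_j(v)\le0$ whenever $|v_j|\ge|v_{j'}|$. The derivative of $\eta$ equals that of $|y_j|$ for an index $j$ attaining the maximum. The payoff rates of player I have absolute value at most $2$, so $\dot\eta\le2$. Those of player II have absolute value at most $1$, so the same argument gives $\frac d{dt}\max_j|z_j|\le1$. ∎

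In the next two proofs, Lemma 2 gives $\eta\le\frac2{25}$ and $|z_j|\le\frac1{25}$.

**Proof of Lemma 3.** Suppose $z_{j'}\ne0$. Then $b_j=\operatorname{sgn}z_{j'}$ by (4). Since $|y_j|<1$, it follows that

$$a_j=b_j=\operatorname{sgn}z_{j'} .\tag{9}$$

On the set where $z_j=0\ne z_{j'}$, we thus have $|\dot z_j|\ge1-3|z_{j'}|>0$. But $\dot z_j=0$ a.e. on $\{z_j=0\}$, so this set is null. At almost every time, therefore, $z_1$ and $z_2$ are both zero or both nonzero.

Where both are zero, $\dot\rho=0$. Where both are nonzero, (4) and (9) give

$$\dot\rho=-\operatorname{sgn}z_1\operatorname{sgn}z_2+\operatorname{sgn}z_2\operatorname{sgn}z_1+\sum_j\operatorname{sgn}(z_j)L_j(z).$$

The first two terms cancel, so $|\dot\rho|\le10\rho$ by (8). Grönwall's inequality yields

$$e^{-10(t-c)}\rho(c)\le\rho(t)\le e^{10(t-c)}\rho(c)\qquad(c\le t\le d).$$

1. If $\rho(c)=0$, then $z\equiv0$ on $[c,d]$. The equation for $z_j$ forces $a_j=0$. Hence $\dot y_j=-1+L_j(y)\le-1+10\eta\le-\frac15$. Since $y(c)=0$, we get $y_j(d)<0$.

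2. If $\rho(c)>0$, then $\rho>0$ on $[c,d]$, with the stated bound. Both coordinates of $z$ are nonzero a.e., so $a_jb_j=1$ by (9). Thus $y$ solves the homogeneous linear system $\dot y_j=L_j(y)$, whose coefficients are bounded. Since $y(c)=0$, we get $y\equiv0$. ∎

**Proof of Lemma 4.** Suppose $y_j\ne0$. Then $a_j=-\operatorname{sgn}y_j$ by (5), and $b_j=a_j$ since $|z_{j'}|<1$. Hence

$$\tfrac d{dt}|y_j|=-1+\operatorname{sgn}(y_j)L_j(y)\le-1+3\eta\le-\tfrac12 .$$

So $|y_j|$ decreases at rate at least $\frac12$ until it vanishes, and then it stays zero. We have $|y_j(c)|\le2c$ and $d-c=4c$. This proves part 1.

Put $f_j=|a_j+z_{j'}|$. By (5), $b_j(a_j+z_{j'})=f_j$, and so

$$\dot z_j=f_j+2z_{j'}-(5+\kappa+a_j)z_j .\tag{10}$$

Regard $a_j$ and $f_j$ as given functions of time. The homogeneous part of (10) has nonnegative off-diagonal coefficients. Its transition matrix $\Phi(t,s)$, for $t\ge s$, therefore has nonnegative entries and a positive diagonal.

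For part 2, $z(c)=0$ gives $z(d)=\int_c^d\Phi(d,s)f(s)\,ds$, with $f_1,f_2\ge0$. Choose $j$ with $y_j(c)\ne0$. On an interval to the right of $c$, we have $y_j\ne0$, hence $|a_j|=1$ and $f_j>0$. Thus $z_j(d)>0$.

For part 3, $y(c)=0$ gives $y\equiv0$ by the first paragraph. The equation for $y_j$ then forces $b_j=0$. Since $b_j\in\operatorname{Sgn}(a_j+z_{j'})$, we get $f_j=0$. Now (10) gives $|\dot\rho|\le10\rho$, and Grönwall's inequality finishes the proof. ∎

**Proof of Lemma 5.** Put $t_n=25^{-n}$, and fix $n_0$ with $t_{n_0}\le\delta$. For $n\ge n_0$, the interval $[t_{n+1},t_n]$ consists of the test interval $J_{2n+1}$ followed by the transfer interval $J_{2n}$. By Lemma 4(1), $\eta(t_n)=0$ for all $n\ge n_0$. There are two cases on $[t_{n+1},t_n]$.

- If $\rho(t_{n+1})=0$, then Lemma 3(1) and Lemma 4(2) give $\rho(t_n)>0$.
- If $\rho(t_{n+1})>0$, then Lemma 3(2) and Lemma 4(3) give $0<\rho(t_n)\le e^{10(t_n-t_{n+1})}\rho(t_{n+1})$.

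In both cases $\rho(t_n)>0$. As this holds for every $n\ge n_0$, the first case never occurs. Iterating the inequality of the second case gives

$$0<\rho(t_{n_0})\le e^{10t_{n_0}}\rho(t_n)\qquad(n\ge n_0).$$

The right side tends to zero, which is a contradiction. ∎

**Proof of Proposition 6.** By Lemmas 2–4, a local solution would give functions $\eta,\rho$ that Lemma 5 excludes. By (1) and Lemma 1, a Markov equilibrium of $\Gamma_\kappa$ would restrict to a local solution. ∎

**Proof of Theorem 7.** Each derivative of $p$ on $(0,1]$ is bounded by $e^{-1/t}$ times a polynomial in $1/t$. This gives the stated regularity. In the interior of $J_k$, the sign of $p$ is $(-1)^{k+1}$. So $p$ is positive inside test intervals and negative inside transfer intervals.

Suppose there is a Markov equilibrium. States $1$ and $2$ are unavoidable, so Lemma 1 applies to both. In the one-shot payoff of player I, the choice $\alpha$ occurs only in the term $\alpha p(t)$. In that of player II, the choice $\beta$ occurs only in the term $\beta p(t)$. Hence, for almost every $t$, both choices equal $\operatorname{sgn}p(t)$ with probability one.

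The terms containing $p$ in (6) then vanish, and the remaining payoffs are those of $\Gamma_0$ at time $t$. The marginal mixed actions for $a$ and $b$ are mutual best replies. Together with the values, they form a local solution with $\kappa=0$. This contradicts Proposition 6. ∎

**Proof of Lemma 8.** Let $\ell_k=4\cdot5^{-k-1}$ be the length of $J_k$. Put $I_k=[\frac1{k+2},\frac1{k+1}]$ and $m_k=(k+1)(k+2)$, so that $I_k$ has length $1/m_k$. Fix $\omega\in C^\infty(\mathbb R)$ that is positive on $(0,1)$, vanishes elsewhere, and has integral one. Define

$$w_k(t)=\ell_km_k\,\omega\big(m_k(t-\tfrac1{k+2})\big),\qquad w=\sum_kw_k,\qquad h(t)=\int_0^tw .$$

For each $n$, the $n$-th derivative of $w_k$ is $O(\ell_km_k^{n+1})$, which is summable in $k$. Hence every sum of the $w_k$ with bounded coefficients is $C^\infty$. The map $h$ is an increasing homeomorphism of $[0,1]$, and it takes $I_k$ onto $J_k$.

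Give the new game the data $w(t)\,r_i(h(t),\cdot)$ and $w(t)\,q(h(t),\cdot)$. These are sums of the kind just described, so they are $C^\infty$.

The map $\sigma\mapsto\sigma(h(\cdot),\cdot)$ is a bijection between the Markov strategies of the two games, player by player. If $u$ is the value function of $\sigma$, then substitution in the integral form of (1) shows that $u(h(\cdot),\cdot)$ solves (1) for the corresponding profile of the new game. This linear equation has a unique solution, and $h(1)=1$. So corresponding profiles have equal payoffs, and equilibria correspond. ∎

**Proof of Corollary 9.** Apply Lemma 8 to $\Gamma_0$, and use Proposition 6. ∎

**Proof of Theorem 10.** Players $1,2,3$ choose $a_1,a_2,a_3\in\{\pm1\}$, and the duration is $1$. The initial state is left at rate $\lambda=3+a_1+a_2+a_3\in[0,6]$, for an absorbing state that pays nothing. The payoff rates in the initial state are

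$$\text{test: }(a_2,\,-a_1,\,a_1a_3-1),\qquad\qquad\text{transfer: }(a_1a_3,\,0,\,a_1).$$

Suppose there is a Markov equilibrium, with values $x_1,x_2,x_3$ in the initial state. Then $\dot x_i=r_i-\lambda x_i$, so $|x_1|,|x_2|\le t$ and $|x_3|\le2t$. Put $\eta=|x_3|$ and $\rho=|x_1|+|x_2|$. We verify the properties of Lemmas 3 and 4 on $(0,\frac1{25}]$.

*Test intervals.* Lemma 1 gives

$$a_1\in\operatorname{Sgn}(-x_1),\qquad a_2\in\operatorname{Sgn}(-x_2),\qquad a_3\in\operatorname{Sgn}(a_1-x_3).$$

If exactly one of $x_1,x_2$ vanishes, its derivative is $\pm1$. So this happens only on a null set. Where both are nonzero, $\operatorname{sgn}(x_1)a_2-\operatorname{sgn}(x_2)a_1=0$. Hence $\dot\rho=-\lambda\rho$ a.e., and $\rho$ is either identically zero or positive and nonincreasing.

If $\rho\equiv0$, the equation for $x_2$ forces $a_1=0$. Then $\dot x_3=-1-\lambda x_3$, and $x_3(c)=0$ gives $x_3(d)<0$.

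If $\rho>0$, then $a_3=a_1=\pm1$ a.e. Then $\dot x_3=-\lambda x_3$, and $x_3(c)=0$ gives $x_3(d)=0$. These are the properties of Lemma 3.

*Transfer intervals.* Lemma 1 gives $a_3\in\operatorname{Sgn}(-x_3)$ and $a_1\in\operatorname{Sgn}(a_3-x_1)$. Where $x_3\ne0$, we have $a_1=a_3=-\operatorname{sgn}x_3$, and so $\frac d{dt}|x_3|\le-1$. Thus $x_3$ reaches zero before $d$ and stays there. Where $x_3=0$, its equation forces $a_1=0$. Consequently,

$$\dot x_1=\mathbf 1_{\{x_3\ne0\}}-\lambda x_1,\qquad \dot x_2=-\lambda x_2 .$$

If $\eta(c)>0$ and $\rho(c)=0$, this gives $x_1(d)>0$. If $\eta(c)=0$ and $\rho(c)>0$, it gives $0<\rho(d)\le\rho(c)$. These are the properties of Lemma 4.

Lemma 5 now gives a contradiction, and Lemma 8 makes the data smooth.

Finally, before absorption, the past of the state process is determined by $t$. After absorption, actions have no effect. So every strategy that depends on this past is payoff-equivalent to a Markov strategy, against all strategies of the others. A Nash equilibrium in such strategies would therefore give a Markov equilibrium. ∎

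**Proof of Lemma 11.** For each $k$, choose a continuous piecewise linear function $g_k$ with finitely many pieces, such that

- $g_k$ vanishes outside $J_k$,
- $g_k$ is positive inside the first half of $J_k$ and negative inside the second half, and
- $\int e^sg_k(s)\,ds=0$.

A positive tent followed by a suitably scaled negative tent has these properties. Write $g_k(t)=\sum_l c_{k,l}(t-\tau_{k,l})_+$ as a finite sum, with $c_{k,l}\ne0$ and $\tau_{k,l}\in J_k$. Put $p_k(t)=\sum_lc_{k,l}\,\varphi(t-\tau_{k,l})$.

Since $\varphi'(s)+\varphi(s)=s_+$, we have $\dot p_k+p_k=g_k$ and $p_k(0)=0$. Hence

$$e^tp_k(t)=\int_0^te^sg_k(s)\,ds .$$

So $p_k$ is positive in the interior of $J_k$ and zero elsewhere. Choose $\varepsilon_k>0$ with $\sum_k\varepsilon_k\sum_l|c_{k,l}|\le\frac14$, and put $p=\sum_k(-1)^{k+1}\varepsilon_kp_k$. Enumerating the pairs $(k,l)$ gives the required $c_m$ and $\tau_m$. ∎

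**Proof of Theorem 12.** The jump rate from state $1$ or $2$ to $m^\pm$ is at least $|c_m|>0$. The sum of these rates over all auxiliary states is $\kappa=4\sum_m|c_m|\le1$, whatever the actions. So the data are bounded, and the states $1$, $2$ and $m^\pm$ are unavoidable.

Suppose there is a Markov equilibrium for some duration $T$. The values at $\top^+$ are $(t,-t)$. By (1) and Lemma 1, the value of player I at $m^+$ solves (7) with $\tau=\tau_m$. It therefore equals $v_m(t)=\varphi(t-\tau_m)$. All payoffs from $m^+$ onwards are zero-sum, so the values at $m^+$ are $(v_m,-v_m)$. By symmetry, the values at $m^-$ are $(-v_m,v_m)$.

In state $j\in\{1,2\}$, the jumps to the auxiliary states add the following term to the one-shot payoff of player I:

$$\sum_m c_m(\alpha-\beta)\,v_m(t)-\kappa y_j=(\alpha-\beta)\,p(t)-\kappa y_j .$$

For player II, they add $(\beta-\alpha)\,p(t)-\kappa z_j$. Here $p$ is the function of Lemma 11.

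The one-shot games in states $1$ and $2$ are thus those given by the payoff rates (6), with this $p$, and the jump rates (2), with this $\kappa$. As in the proof of Theorem 7, $\alpha=\beta=\operatorname{sgn}p(t)$ for almost every $t\le\min(T,1)$. The values and the marginal actions form a local solution on $[0,\min(T,\frac1{25})]$. This contradicts Proposition 6. ∎
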